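\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}^{(n)}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[1]{[\![#1]\!]}

\begin{document}

\title{Gromov--Hausdorff--Prokhorov limits of vertex and edge cut-trees\\ in the whole stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a critical Galton--Watson tree whose offspring variable $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Condition it on its number of vertices, of leaves, or of vertices with degree in any given set. For the vertex splitting rules of He and Winkel and of Dieuleveut, we prove that the tree and its cut-tree converge jointly in the Gromov--Hausdorff--Prokhorov topology, with no further assumption. For the edge splitting rule of Bertoin and Miermont, the corresponding statement holds if and only if $\bP(\xi>x)=o((x\log x)^{-2})$, so it can fail even when the variance is finite. The obstruction consists of long thin branches created by vertices of large degree. We determine these branches and obtain the Gromov--Hausdorff limit of the edge cut-tree for $\alpha<2$ and in the borderline case.

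\smallskip\noindent\emph{AMS subject classifications: Primary 60J80; Secondary 60F17, 05C05.}
\end{abstract}

\section{Introduction}

Let $\mathbf t$ be a finite rooted planar tree, and write $k_v$ for the number of children, or \emph{degree}, of a vertex $v$. A \emph{splitting rule} groups the edges of $\mathbf t$ into \emph{bundles} and gives each bundle a weight. The bundles of positive weight are deleted one at a time, each choice being proportional to weight. The \emph{cut-tree} is the genealogy of this process. Its nodes are the vertex sets of all components, or \emph{fragments}, that ever occur. Its root is the full vertex set, and each fragment is joined to the pieces into which it splits. We equip it with the graph distance and with the law of the leaf $[v]$ that contains a uniform vertex $v$. Three rules have been studied for critical Galton--Watson trees.
\begin{itemize}
\item In the \emph{edge rule} of Meir and Moon \cite{MM}, each edge is a bundle of weight 1. Bertoin and Miermont \cite{BM} proved joint Gromov--Prokhorov (GP) convergence of the tree and its cut-tree $\cut_{\rm BM}$ for trees with $n$ vertices and finite offspring variance. They asked whether this holds in a topology of Gromov--Hausdorff (GH) type. The answer is known to be positive for uniform labelled trees, see Bertoin \cite{Ber12} and Broutin and Wang \cite{BrW}.
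\item In \emph{Dieuleveut's vertex rule}, the edges from $v$ to its children form a bundle of weight $k_v$. For trees with $n$ vertices, she proved joint GP convergence of the tree and its cut-tree $\cut_{\rm D}$ when the variance is finite, and for stable index $\alpha<2$ under an additional regularity condition on the offspring probabilities \cite{Die}. She left open Gromov--Hausdorff--Prokhorov (GHP) convergence, as well as the case of index 2 with infinite variance.
\item In the \emph{vertex rule of He and Winkel}, the same bundle has weight $k_v-1$. For trees with $n$ leaves and finite variance, they proved joint GHP convergence of the tree and its cut-tree $\cut_{\rm HW}$ \cite{HW}. Their proof applies the theorem of Haas and Miermont \cite{HM} through a Markov branching property that is special to this rule and this conditioning. They did not carry out the infinite variance case, and they restated the GHP problem for the other two rules.
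\end{itemize}
These papers use slightly different conventions for the leaves and the measure of the cut-tree. Appendix \ref{appB} shows that all our results hold with their conventions too.

We settle these questions. Let $\xi$ have law $\nu$ on $\{0,1,2,\ldots\}$, with mean 1 and variance $\sigma^2\in(0,\infty]$. Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$ and $S_m=\sum_{i\le m}(\xi_i-1)$. Our only assumption is that, for some $\alpha\in(1,2]$ and some function $a$, regularly varying of index $1/\alpha$,
\begin{equation}\label{doa}
S_m/a(m)\to Z_1\quad\mbox{in distribution},
\end{equation}
where $Z$ is the spectrally positive L\'evy process with $\bE[e^{-\theta Z_s}]=e^{s\theta^\alpha}$. Fix a set $A$ with $\nu(A)>0$. Let $\cG$ be a Galton--Watson tree with offspring law $\nu$, conditioned to have exactly $n$ vertices with degree in $A$. Limits are taken along those $n$ for which this makes sense. Put
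$$N=n/\nu(A),\qquad b=a(N),\qquad h=N/b.$$
The tree $\cG$ carries the uniform measure on its vertices. It is coded in the limit by the normalised excursion $X$ of $Z$, and $\cG/h$ converges to the stable tree $\cT$. We write $\cut(\cT)$ for the cut-tree of $\cT$ constructed in \cite{BM,Die}, which has the same law as $\cT$, and $\cut(\cT,\ell)$ for the cut-tree obtained by cutting $\cT$ according to its length measure $\ell$. For $\alpha=2$, the latter is a copy of $2\,\cut(\cT)$. Section \ref{seccont} gives the definitions.

\begin{thm}\label{thm1}
With the convention $1/\infty=0$, we have in distribution in ${\rm GHP}^2$
$$\Big(\frac1h\cG,\ \frac1{\nu_0h}\cut_{\rm HW}(\cG)\Big)\to(\cT,\cut(\cT)),\qquad
\Big(\frac1h\cG,\ \frac{1+\sigma^{-2}}{h}\cut_{\rm D}(\cG)\Big)\to(\cT,\cut(\cT)).$$
\end{thm}

The main theorem of \cite{HW} is the first convergence for $\sigma^2<\infty$ and $A=\{0\}$. For the edge rule, the answer is different.

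\begin{thm}\label{thm2}
We have $(\cG/h,\cut_{\rm BM}(\cG)/b)\to(\cT,\cut(\cT,\ell))$ in distribution in ${\rm GHP}\times{\rm GP}$. This convergence holds in ${\rm GHP}^2$ if and only if
\begin{equation}\label{tail}
\bP(\xi>x)=o\big((x\log x)^{-2}\big)\qquad\mbox{as }x\to\infty.
\end{equation}
If \eqref{tail} fails, then $\cut_{\rm BM}(\cG)/b$ has no {\rm GHP} limit whose measure has full support.
\end{thm}

For example, if $\nu_k\sim ck^{-3}(\log k)^{-\beta}$, then the variance is finite for $\beta>1$, but \eqref{tail} needs $\beta>2$. The logarithm has a simple heuristic explanation. The mean number of cuts needed to isolate $v$ is $\sum_{u\ne v}1/d(u,v)$, see Janson \cite{Jan}. A vertex of large degree $k$ has about $k$ extra vertices at each distance up to $h$, and these cost $k\log h$ extra cuts. The next theorem makes this precise. Let $\Delta$ be the maximal degree of $\cG$, and let ${\rm Star}(x_i,i\in I)$ be the real tree made of segments of lengths $x_i$ glued at the root.

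\begin{thm}\label{thm3}
\begin{enumerate}
\item[\rm(a)] We have
$$d_{\rm GH}\big(\cut_{\rm BM}(\cG),\,{\rm Star}(k_v\log h,\ v\in\cG)\big)=O_\bP(b)+o_\bP(\Delta\log n).$$
In particular, the height of $\cut_{\rm BM}(\cG)$ is $(1+o_\bP(1))\Delta\log h+O_\bP(b)$.
\item[\rm(b)] If $\alpha<2$, then $\cut_{\rm BM}(\cG)/(b\log n)\to(1-1/\alpha)\,{\rm Star}(X_s-X_{s-},\ s\in(0,1])$ in distribution in {\rm GH}.
\item[\rm(c)] Suppose that $\bP(\xi>x)\sim c_0(x\log x)^{-2}$ with $c_0\in(0,\infty)$. Then $\cut_{\rm BM}(\cG)/b$ converges in distribution in {\rm GHP} to $\cut(\cT,\ell)$ with massless segments of lengths $L_1>L_2>\cdots$ attached at independent points sampled from its measure. Here $(L_i)$ is an independent Poisson process with $\bE\,\#\{i\colon L_i>y\}=2c_0/(\sigma y)^2$.
\end{enumerate}
The convergences in {\rm(b)} and {\rm(c)} hold jointly with $\cG/h\to\cT$.
\end{thm}

We run the deletions in continuous time and proceed in three steps.
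\begin{enumerate}
\item For each rule, the cut-tree grown up to a fixed time $T$ has the expected finite-dimensional limit.
\item For the vertex rules, no vertex sees a macroscopic number of cuts after a large time $T$.
\item For the edge rule, the size of a fragment at a late time is essentially determined by its largest degree.
\end{enumerate}
Step 1 follows the method of Aldous and Pitman \cite{AP}, Bertoin and Miermont \cite{BM} and Dieuleveut \cite{Die}. Berzunza Ojeda and Winter \cite{BW} prove a closely related convergence of pruning processes. The new ingredients are the bounds of Steps 2 and 3, which hold for all fragments simultaneously. To prove them we read the fragments off a random walk with reduced steps. Such codings are due to Bertoin \cite{Ber00} and Miermont \cite{Mie} in the continuum; see also Berzunza Ojeda and Holmgren \cite{BH} for edge deletion in discrete trees.

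Section \ref{sec2} collects preliminaries, states the three steps precisely and deduces the theorems. Section \ref{sec3} proves the three steps. Appendix \ref{appA} extends the known invariance principle for $\cG$ to our generality, and Appendix \ref{appB} compares conventions.

\section{Preliminaries}\label{sec2}

Constants $c,C\in(0,\infty)$ may change from line to line and do not depend on $n$ or on the time parameters. Estimates are for $n$ large, and ``w.h.p.'' means with probability tending to 1.

\subsection{A local limit theorem and comparison with independent degrees}\label{secllt}

Put $V(x)=\bE[\xi^2;\xi\le x]$ and $\varphi(\theta)=\bE[e^{-\theta\xi}]-e^{-\theta}$, which is positive for $\theta>0$. We use the following standard consequences of \eqref{doa}, see \cite[XVII.5]{Fel} and \cite{BGT}. The function $V$ is regularly varying of index $2-\alpha$, the function $\varphi$ is regularly varying at 0 of index $\alpha$, and
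\begin{equation}\label{std}
NV(b)\asymp b^2,\qquad N\varphi(1/b)\to1,\qquad h/b\to2/\sigma^2.
\end{equation}
Let $Q(x)=\bE[\min(\xi/x,\xi^2/x^2)]$. Then $Q(b)\le C\bE[e^{-\xi/b}-1+\xi/b]\le C(\varphi(1/b)+b^{-2})$, and $x^2Q(x)$ is non-decreasing. Hence
\begin{equation}\label{Q}
NQ(x)\le C(b/x)^2,\qquad 0<x\le b.
\end{equation}

Let $v_0,\ldots,v_{\zeta-1}$ be the vertices of $\cG$ in depth-first order. We call $j$ the \emph{index} of $v_j$, write $|v|$ for the height of $v$, and set $W_j=\sum_{i<j}(k_{v_i}-1)$. Recall the \emph{cyclic lemma}: a word $(k_i)$ with $\sum(k_i-1)=-j<0$ has exactly $j$ rotations that are depth-first degree sequences of forests of $j$ trees, and these forests are cyclic shifts of one another.

As in \cite{HW,Riz}, cut the sequence $(\xi_i)$ into \emph{blocks} after each term that lies in $A$. The blocks are i.i.d. Let $\widetilde S_j$ be the value of $S$ at the end of block $j$. Choose uniformly one of the $n$ vertices of $\cG$ with degree in $A$, and rotate the degree sequence so that it ends with this vertex. By the cyclic lemma, this \emph{rotated word} has the law of the first $n$ blocks given $\widetilde S_n=-1$, and the event on which $\cG$ is conditioned has probability $\bP(\widetilde S_n=-1)/n$.

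The first $n$ blocks have $(1+o_\bP(1))N$ terms, so $\widetilde S_n/b\to Z_1$. Let $g_s$ be the density of $Z_s$, which is bounded, continuous and positive. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} applies to $\widetilde S$ on its own lattice. It shows that the admissible $n$ have bounded gaps and that $\bP(\widetilde S_n=-1)\asymp1/b$. It also shows that, for fixed $u\in(0,1)$, the first $\lfloor un\rfloor$ blocks of the rotated word have density
\begin{equation}\label{dens}
g_{1-u}\big(-\widetilde S_{\lfloor un\rfloor}/b\big)\big/g_1(0)+o(1)
\end{equation}
with respect to i.i.d.\ blocks, with a uniform error term.

The conditioning has probability at least $c/(nb)$. By Hoeffding's inequality, the probability that $\#\{i\le j\colon\xi_i\in B\}$ differs from $j\nu(B)$ by more than $\max(j,n)^{2/3}$ for some $j$ decays faster than any power of $n$. Hence, for every fixed set $B$,
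\begin{equation}\label{lln}
\zeta/N\to1,\qquad \max_{j\le\zeta}\big|\#\{i<j\colon k_{v_i}\in B\}-j\nu(B)\big|/N\to0\qquad\mbox{in probability.}
\end{equation}

\begin{lm}\label{transfer}
Give the vertices of $\cG$, and likewise the terms $\xi_i$, independent marks whose laws depend only on the degree. Let $\mathcal I$ be a set of marked words of length at most $n/4$. Then
\begin{multline*}
\bP(\zeta\le2N\mbox{ and some cyclic interval of the marked degree sequence lies in }\mathcal I)\\
\le C\,\bP(\mbox{some interval of the marked sequence }\xi_1,\ldots,\xi_{\lfloor2N\rfloor}\mbox{ lies in }\mathcal I),
\end{multline*}
where $C$ does not depend on $\mathcal I$ or on the laws of the marks.
\end{lm}
\begin{proof}
Such a cyclic interval meets at most $n/4$ blocks of the rotated word. It is therefore contained in one of three fixed arcs of $\lfloor2n/3\rfloor$ cyclically consecutive blocks. The blocks are exchangeable, so by \eqref{dens} each arc has a bounded density with respect to i.i.d.\ blocks. On $\{\zeta\le2N\}$, each arc has at most $2N$ terms.
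\end{proof}

Let $H$ be the continuous height function associated with $X$, see \cite{Duq,DLG}. For $\alpha=2$, we have $H=X$, and this is $\sqrt2$ times the standard Brownian excursion.

\begin{prop}\label{ip}
In distribution for the Skorokhod topology, with $|v_\zeta|:=0$,
\begin{equation}\label{inv}
\big(W_{\lfloor\zeta s\rfloor}/b,\ |v_{\lfloor\zeta s\rfloor}|/h\big)_{0\le s\le1}\to(X,H).
\end{equation}
\end{prop}

For aperiodic $\nu$, this is due to Duquesne \cite{Duq} for the conditioning on vertices and to Kortchemski \cite{Kor} for leaves and further sets $A$. Appendix \ref{appA} covers the remaining cases.

\begin{lm}\label{maxdeg}
The sequence $\Delta/b$ is tight, and $(\Delta\log n)/b\to0$ in probability if and only if \eqref{tail} holds.
\end{lm}
\begin{proof}
Tightness follows from \eqref{inv}. Let $y=\eps b/\log n$. If $N\bP(\xi>y)\to0$, then $\bP(\Delta>y)\to0$ by Lemma \ref{transfer}. Suppose instead that $N\bP(\xi>y)\ge c$ along a subsequence. Then $\lfloor n/2\rfloor$ i.i.d.\ blocks contain a term larger than $y$ with probability at least some $c'>0$. For large $R$, the event $\{|\widetilde S_{\lfloor n/2\rfloor}|\le Rb\}$ has probability at least $1-c'/2$, and \eqref{dens} is bounded below on it. So $\bP(\Delta>y)$ stays bounded away from 0. Thus $(\Delta\log n)/b\to0$ in probability if and only if
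\begin{equation}\label{tail2}
N\bP(\xi>\eps b/\log n)\to0\qquad\mbox{for all }\eps>0.
\end{equation}
If $\sigma^2<\infty$, then $b\asymp\sqrt n$, and \eqref{tail2} is equivalent to \eqref{tail}. Clearly \eqref{tail} implies $\sigma^2<\infty$, so it remains to show that \eqref{tail2} does too. Fix $\beta\in(1,\alpha)$. For $x=b/\log n$, we get from \eqref{tail2}, \eqref{std} and Potter's bounds that
$$\bP(\xi>x)\le CV(b)/b^2\le CV(x)\,x^{-2}(\log x)^{-\beta}.$$
The bound extends to all large $x$, since the admissible $n$ have bounded gaps. Hence
$$V(2x)\le V(x)+4x^2\bP(\xi>x)\le V(x)\big(1+C(\log x)^{-\beta}\big).$$
Iterating along powers of 2 shows that $V$ is bounded.
\end{proof}

\subsection{The three topologies}\label{sectop}

Embed two rooted compact metric spaces with probability measures isometrically into a common space. Add the distance between the roots, the Hausdorff distance between the images and the Prokhorov distance between the measures. The infimum over all embeddings is $d_{\rm GHP}$. Omitting the Prokhorov term gives $d_{\rm GH}$. Omitting the Hausdorff term gives $d_{\rm GP}$, which is defined for complete separable spaces and only sees the root and the support of the measure. These distances are complete and separable on the respective equivalence classes \cite{ADH,GPW}.

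We use two standard facts. First, uniform convergence of height functions implies GHP convergence of the trees they code. Second, if a sequence converges in GHP to a space whose measure has full support, then for each $\eps>0$ the smallest mass of a ball of radius $\eps$ stays bounded away from 0.

\subsection{Stable trees and their cut-trees}\label{seccont}

Let $\cT$ be the real tree coded by $H$, with projection $\pi\colon[0,1]\to\cT$, mass measure $\mu$ and length measure $\ell$. For $\alpha=2$, put $\lambda=2\ell$. For $\alpha<2$, the branch points of $\cT$ are the points $\pi(s)$ with $s$ a jump time of $X$, and we put $\lambda=\sum_s(X_s-X_{s-})\delta_{\pi(s)}$. For a jump time $s$, let
$$x_s(u)=\Big(\inf_{[s,u]}X-X_{s-}\Big)^+\quad\mbox{if }u>s,\qquad x_s(u)=0\quad\mbox{otherwise.}$$
The subtrees above $\pi(s)$ are coded by the excursions of $X$ above its running infimum between time $s$ and the return to $X_{s-}$. For independent uniform $U,U'$, we have almost surely
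\begin{equation}\label{code}
\pi(s)\in\seg{\pi(U),\pi(U')}\iff x_s(U)\ne x_s(U'),\qquad\mbox{and}\qquad X_U=\sum_sx_s(U).
\end{equation}
For these facts see \cite[Section 1.2]{DLG}, \cite[Proposition 2]{Mie} and \cite[Sections 2.2 and 3.1]{CK}.

Let $\lambda_*$ be $\ell$ or a multiple of $\lambda$, and cut $\cT$ at the points of a Poisson process of intensity $dt\otimes\lambda_*$. Let $\eta_i=\pi(U_i)$ with i.i.d.\ uniform $U_i$. Write $\tau(i,j)$ for the time of the first cut on $\seg{\eta_i,\eta_j}$, which is infinite if $\eta_i=\eta_j$, and $\mu_i(t)$ for the mass of the component of $\eta_i$ at time $t$. Following \cite{BM}, set
$$\delta(0,i)=\int_0^\infty\mu_i(t)\,dt,\qquad\delta(i,j)=\int_{\tau(i,j)}^\infty(\mu_i(t)+\mu_j(t))\,dt.$$
Let $\cK^k$ be the real tree spanned by $0,1,\ldots,k$ with these distances, rooted at 0, with the uniform measure on $\{1,\ldots,k\}$. We define $\cut(\cT,\lambda_*)$ as the GP limit in probability of $\cK^k$. Its existence is part of Lemma \ref{crit} below; see \cite{ADG} for a general theory. The tree $\cut(\cT):=\cut(\cT,\lambda)$ is the one of \cite{BM,Die}. By a change of time, $(\cT,\cut(\cT,c\lambda))$ has the law of $(\cT,c^{-1}\cut(\cT))$.

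\subsection{Deduction of the theorems from the three steps}\label{secded}

Given $\cG$, delete each bundle at an independent exponential time whose rate is its weight divided by $r$. The time scale $r$, the length scale $\kappa$ and the measure $\lambda_*$ depend on the rule:
$$\begin{array}{c|ccc}
&r&\kappa&\lambda_*\\\hline
{\rm HW}&b&\nu_0h&\lambda\\
{\rm D}&b&h&(1+\sigma^{-2})\lambda\\
{\rm BM}&h&b&\ell
\end{array}$$
Let $F_v(t)$ be the fragment that contains $v$ at time $t$, and let $D_v(t)$ be its height in the cut-tree. Thus $D_v(t)$ counts the cuts that have hit the fragment of $v$. Let $\tau_n(u,v)$ be the time at which $u$ and $v$ are separated, $\mu_n$ the uniform measure on the vertices, and
$$\Theta_v(T)=(D_v(\infty)-D_v(T))/\kappa.$$
We call random variables $Y_{n,T}$ \emph{negligible} if $\lim_{T\to\infty}\limsup_n\bP(|Y_{n,T}|>\eps)=0$ for all $\eps>0$.

A \emph{sample} is a sequence of random vertices $u_i$, independent of the deletion times given $\cG$, with two properties. First, the law of each pair $(\cG,u_i)$ is invariant under mirror reflection. Second, the indices of the $u_i$ divided by $\zeta$ converge, jointly with \eqref{inv}, to variables $U_i$ taken from an i.i.d.\ uniform sequence independent of $X$. Repetitions among the $U_i$ are allowed. Independent uniform vertices form a sample.

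\begin{prop}[Step 1]\label{step1}
Fix one of the three rules, a sample and $T>0$.
\begin{enumerate}
\item[\rm(a)] Jointly with \eqref{inv}, $(\tau_n(u_i,u_j))_{i,j}\to(\tau(i,j))_{i,j}$ in distribution.
\item[\rm(b)] $\max_v\sup_{t\le T}\big|D_v(t)/\kappa-\int_0^t\mu_n(F_v(s))\,ds\big|\to0$ in probability.
\item[\rm(c)] Jointly with \eqref{inv}, $\big(D_{u_i}(T\wedge\tau_n(u_i,u_j))/\kappa\big)_{i,j}\to\big(\int_0^{T\wedge\tau(i,j)}\mu_i(t)\,dt\big)_{i,j}$ in distribution.
\end{enumerate}
\end{prop}

\begin{prop}[Step 2]\label{step2}
For both vertex rules, $\max_v\Theta_v(T)$ is negligible.
\end{prop}

\begin{prop}[Step 3]\label{step3}
Consider the edge rule. Put $T_n=\exp(\sqrt{\log n})$ and $\Gamma=b+\Delta\log n$.
\begin{enumerate}
\item[\rm(a)] For a uniform vertex $u$, the variable $\Theta_u(T)$ is negligible.
\item[\rm(b)] $\max_v(D_v(T_n)-D_v(T))\le\Delta(\log n)^{2/3}+bY_{n,T}$ with $Y_{n,T}$ negligible.
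\item[\rm(c)] In each fragment $F$ at time $T_n$ one can choose a vertex $v_F$ so that the following hold, uniformly in $F$. The size of $F$ is $o_\bP(N)$. The path from $F$ to $[v_F]$ has length $k_{v_F}\log h+o_\bP(\Gamma)$. Every node above $F$ is within $o_\bP(\Gamma)$ of this path. Finally, $\max_{v\in F\setminus\{v_F\}}k_v\log h=o_\bP(\Gamma)$.
\end{enumerate}
\end{prop}

Write $\cK_n$ for the cut-tree of $\cG$ with distances divided by $\kappa$.

\begin{lm}\label{crit}
If $\Theta_u(T)$ is negligible for a uniform vertex $u$, then $(\cG/h,\cK_n)\to(\cT,\cut(\cT,\lambda_*))$ in distribution in ${\rm GHP}\times{\rm GP}$. If $\max_v\Theta_v(T)$ is negligible, the convergence holds in ${\rm GHP}^2$.
\end{lm}
\begin{proof}
Let $u_1,u_2,\ldots$ be independent uniform vertices. Let $\cK_n^k$ be the subtree of $\cK_n$ spanned by the root and $[u_1],\ldots,[u_k]$, with the empirical measure of these leaves. Before rescaling, $[u]$ has height $D_u(\infty)$, and its distance to $[v]$ is $D_u(\infty)+D_v(\infty)-2D_u(\tau_n(u,v))$ up to an error of 2. Truncating all times at $T$ changes the rescaled distances between the $[u_i]$ negligibly. Proposition \ref{step1}(c) therefore shows that $\delta$ is finite and that these distances converge to $\delta$. Thus $\cK_n^k\to\cK^k$ in GHP, jointly for all $k$ and jointly with $\cG/h\to\cT$.

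Fix $\gamma>0$, and call a fragment $F$ \emph{heavy} if $\mu_n(F)\ge\gamma$. The minimal heavy fragments are disjoint, so there are at most $1/\gamma$ of them. With probability at least $1-(1-\gamma)^k/\gamma$, each of them contains one of $u_1,\ldots,u_k$, and then every heavy fragment is a node of $\cK_n^k$. On this event, apply Proposition \ref{step1}(b) from the moment at which $F_v$ ceases to be heavy. We get, uniformly in $v$,
$$d([v],\cK_n^k)\le\gamma T+\Theta_v(T)+o_\bP(1).$$
Choose $T$ large, then $\gamma$ small, then $k$ large. Under the first hypothesis, it follows that for every $\eps>0$ and all large $k$ and $n$, with probability at least $1-\eps$, all but $\eps$ of the mass of $\cK_n$ lies within $\eps$ of $\cK_n^k$. Under the second hypothesis, all of $\cK_n$ does.

For fixed $k$, the total length of $\cK_n^k$ is tight. So there is $m=m(\eps)$ such that, with probability at least $1-2\eps$, all but $\eps$ of the mass of $\cK_n$ is covered by $m$ sets of diameter at most $4\eps$. Given $\cK_n$, the empirical masses of $m$ disjoint sets under $k$ samples differ from their true masses by at most $\sqrt{m/k}$ in total, in expectation. Hence the empirical measure is close to the measure of $\cK_n$ in the Prokhorov distance when $k$ is large. We conclude that
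$$\lim_{k\to\infty}\limsup_n\bP\big(d(\cK_n^k,\cK_n)>\eps\big)=0,$$
with $d=d_{\rm GP}$ under the first hypothesis and $d=d_{\rm GHP}$ under the second. It follows that $(\cK^k)$ is Cauchy in probability for $d$, and so converges. Now apply \cite[Theorem 3.2]{Bil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{step2} and Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion follows from Proposition \ref{step3}(a) and Lemma \ref{crit}. Under \eqref{tail}, we have $\Delta\log n=o_\bP(b)$ by Lemma \ref{maxdeg}. Then Proposition \ref{step3}(b) and (c) show that $\max_v\Theta_v(T)$ is negligible, which gives convergence in ${\rm GHP}^2$.

Suppose that \eqref{tail} fails. By Lemma \ref{maxdeg}, there is $\eps>0$ such that $\bP(\Delta\log h\ge\eps b)\ge\eps$ along a subsequence. On this event, $\Gamma\le C\Delta\log h$. Let $v$ have degree $\Delta$, and put $F=F_v(T_n)$. By Proposition \ref{step3}(c), outside an event of vanishing probability, $v=v_F$ and $[v]$ is at distance at least $\eps/2$ from $F$ in $\cK_n$. The ball of radius $\eps/3$ around $[v]$ then lies above $F$, so its mass is at most $\mu_n(F)=o_\bP(1)$. By Section \ref{sectop}, this excludes a GHP limit with full support.
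\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) By Propositions \ref{step1}(b) and \ref{step3}(b), $\max_vD_v(T_n)=O_\bP(b)+o_\bP(\Delta\log n)$. Collapse the part of the cut-tree grown by time $T_n$ to a point, and apply Proposition \ref{step3}(c).

(b) By \eqref{inv}, the ranked sequence of the $k_v/b$ converges to the ranked jumps of $X$ in the supremum norm. Also $\log h\sim(1-1/\alpha)\log n$. Now use (a).

(c) Here $\sigma^2<\infty$, so $b^2\sim\sigma^2N/2$ and $\log h\sim\log b$. Hence $N\bP(\xi\log h>yb)\to2c_0/(\sigma y)^2$, and the points $(i/N,(\xi_i\log h)/b)$ converge to a Poisson process. This process is independent of the limit $Z$ of the walk, because removing the $O_\bP(1)$ terms above a fixed level $y$ changes the walk by $o_\bP(b)$. The density \eqref{dens} depends only on the walk, and the blocks are exchangeable. So for the rotated word we obtain the same Poisson process on $[0,1]$, independent of the limiting bridge (see Appendix \ref{appA}). Rotating at the minimum of the bridge preserves both the law of the Poisson process and the independence. Let $v^{(1)},v^{(2)},\ldots$ be the vertices ranked by decreasing degree, with ties broken at random. We have shown that they form a sample with independent $U_i$, and that $(k_{v^{(i)}}\log h)/b\to L_i$ jointly, with $(L_i)$ independent of $X$ and $(U_i)$. In particular, $\Gamma=O_\bP(b)$.

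Let $\cK_n'$ be the part of $\cK_n$ grown by time $T_n$, with the mass of $v$ placed at $F_v(T_n)$. By Proposition \ref{step3}(b), $\max_v(D_v(T_n)-D_v(T))/b$ is negligible. So the proof of Lemma \ref{crit} applies to $\cK_n'$, with $v^{(1)},\ldots,v^{(j)}$ added to the sample. It shows that $\cK_n'$, marked at the fragments of these $j$ vertices, converges in GHP to $\cut(\cT,\ell)$ marked at $j$ independent points sampled from its measure.

By Proposition \ref{step3}(c), up to $o_\bP(1)$, we obtain $\cK_n$ from $\cK_n'$ by attaching a segment of length $(k_{v_F}\log h)/b$ at each fragment $F$ of time $T_n$. W.h.p.\ the vertices $v^{(1)},\ldots,v^{(j)}$ are among the $v_F$. The other segments have length at most $(k_{v^{(j+1)}}\log h)/b\to L_{j+1}$. The Prokhorov distance between the measures of $\cK_n$ and $\cK_n'$ tends to 0 in probability by Proposition \ref{step3}(a). Let $j\to\infty$.
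\end{proof}

\section{Proofs of the three steps}\label{sec3}

Let $w(F)$ be the total weight of the remaining bundles in a fragment $F$. For the rules D and BM it equals $\#F-1$. For the rule HW it is the number of leaves of the tree $F$ minus 1. In all cases $w(F)\le\#F$. The counting process $D_v$ has compensator
$$J_v(t)=\frac1r\int_0^tw(F_v(s))\,ds.$$
For $|\theta|\le1$, the process $\exp(\theta(D_v-J_v)-\theta^2J_v)$ is a supermartingale. Take $\theta=\pm1/\log n$, and use the maximal inequality and a union bound over $v$. We find that w.h.p.
\begin{equation}\label{mart}
|D_v(t)-J_v(t)|\le J_v(t)/\log n+\log^3n\qquad\mbox{for all $v$ and $t$.}
\end{equation}
Note that $b$ and $h$ grow like positive powers of $n$, so that $\log^3n=o(\kappa)$.

\subsection{Step 1: convergence up to a fixed time}\label{secstep1}

\begin{proof}[Proof of Proposition \ref{step1}(a)]
By Skorokhod's representation theorem, assume that \eqref{inv} and the rescaled indices of the $u_i$ converge almost surely. For a finite set $P$ of pairs $(i,j)$, let $\lambda_n(P)$ be the total rate of the bundles that contain an edge of some path from $u_i$ to $u_j$ with $(i,j)\in P$. Given the tree and the sample, the probability that $\tau_n(u_i,u_j)>t_{ij}$ for finitely many pairs is
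$$\exp\Big(-\int_0^\infty\lambda_n(\{(i,j)\colon t_{ij}>s\})\,ds\Big).$$
The analogous formula holds in $\cT$. So it suffices to show that
\begin{equation}\label{rates}
\lambda_n(P)\to\lambda_*\Big(\bigcup_{(i,j)\in P}\seg{\eta_i,\eta_j}\Big)\qquad\mbox{in probability.}
\end{equation}
In a tree, the length of a union of paths between finitely many points is a continuous function of their mutual distances. This proves \eqref{rates} for the edge rule.

For the vertex rules, let $v$ be a strict ancestor of $u$. Write $x_v(u)$ and $x_v^*(u)$ for the numbers of children of $v$ to the right and to the left of the ancestral line of $u$, so that $x_v(u)+x^*_v(u)=k_v-1$. For all other $v$, set both to 0. Reflection exchanges $x$ and $x^*$, and for $i<j$ we have
$$x_{v_i}(v_j)=\Big(\min_{i<l\le j}W_l-W_i\Big)^+,\qquad W_j=\sum_vx_v(v_j).$$

Suppose that $\alpha=2$. Since $X=H$ is continuous, $\Delta/b\to0$ and
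$$\max_u\Big|\frac1b\sum_vx_v(u)-\frac{|u|}h\Big|\to0$$
in probability. By reflection, the same holds for $x^*$. So, uniformly in $u$, the bundles on the ancestral line of $u$ have total rate $2|u|/h+o_\bP(1)$ under the rule HW. The rule D adds $|u|/b=(2/\sigma^2+o(1))|u|/h$. A union of paths consists of a bounded number of segments of ancestral lines, and \eqref{rates} follows.

Suppose that $\alpha<2$, and fix $\eps>0$. For large $n$, the vertices $v$ with $k_v>\eps b$ correspond to the times $s$ at which $X$ jumps by more than $\eps$. Under this correspondence, $k_v/b\to X_s-X_{s-}$ and $x_v(u_i)/b\to x_s(U_i)$. If $\pi(s)\in\seg{\eta_i,\eta_j}$, then eventually $x_v(u_i)\ne x_v(u_j)$ by \eqref{code}, so the bundle of $v$ separates $u_i$ from $u_j$. Otherwise $\pi(s)$ is at positive distance from $\seg{\eta_i,\eta_j}$. By the convergence of height functions, $v$ is then eventually off the path from $u_i$ to $u_j$. Thus the contribution of these vertices to $\lambda_n(P)$ converges to the contribution of the jumps larger than $\eps$ to the right-hand side of \eqref{rates}. For the other vertices,
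$$\frac1b\sum_{v\colon k_v\le\eps b}x_v(u_i)\to X_{U_i}-\sum_{s\colon X_s-X_{s-}>\eps}x_s(U_i),$$
and the limit tends to 0 with $\eps$ by \eqref{code}. The corresponding sum for $x^*$ has the same law as the sum for $x$, by reflection. The rule D adds at most $|u_i|/b\to0$. Letting $\eps\to0$ gives \eqref{rates}.
\end{proof}

We record a consequence. Let $f(k)=c_1+c_2k+c_31_{\{k=0\}}$ be non-negative with $\bE[f(\xi)]>0$, and let $\mu_n^f$ be the probability measure on the vertices proportional to $f(k_v)$. By \eqref{lln}, \eqref{inv} and $\sum_{i<j}k_{v_i}=j+W_j$, we have
$$\max_j\big|\mu_n^f(\{v_0,\ldots,v_{j-1}\})-j/\zeta\big|\to0\qquad\mbox{in probability.}$$
Let $u$ and $u^f$ be the $U$-quantiles of $\mu_n$ and $\mu_n^f$ in depth-first order, for one independent uniform variable $U$. They form a sample with $U_1=U_2=U$, so
\begin{equation}\label{couple}
\tau_n(u,u^f)\to\infty\qquad\mbox{and}\qquad d(u,u^f)/h\to0\qquad\mbox{in probability.}
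\end{equation}

\begin{proof}[Proof of Proposition \ref{step1}(b) and (c)]
In view of \eqref{mart}, part (b) follows once we show that $w(F)/(r\kappa)=\mu_n(F)+o_\bP(1)$, uniformly over the fragments that occur by time $T$. For the rules D and BM, this is clear from $r\kappa=N$ and \eqref{lln}.

For the rule HW, we have $r\kappa=\nu_0N$. A leaf of $F$ is either a leaf of $\cG$ or a vertex whose bundle has been deleted. Given $\cG$, the mean number of deletions by time $T$ is at most $\zeta T/b=o_\bP(N)$. Hence $w(F)/(r\kappa)=\mu_n^f(F)+o_\bP(1)$ with $f=1_{\{k=0\}}$. Moreover, $|\mu_n^f(F)-\mu_n(F)|$ is at most the conditional probability of $\tau_n(u,u^f)\le T$ given the tree and the deletion times. This tends to 0 in probability by \eqref{couple}, which proves (b).

For (c), add independent uniform vertices $u'_1,\ldots,u'_m$ to the sample. For each $t$, the proportion of $l\le m$ with $\tau_n(u_i,u_l')>t$ differs from $\mu_n(F_{u_i}(t))$ by at most $m^{-1/2}$ in $L^1$. Therefore
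$$\bE\bigg|\int_0^{T\wedge\tau_n(u_i,u_j)}\mu_n(F_{u_i}(t))\,dt-\frac1m\sum_{l=1}^m\min\{T,\tau_n(u_i,u_j),\tau_n(u_i,u_l')\}\bigg|\le\frac T{\sqrt m}.$$
The same bound holds in $\cT$. Apply (a) and (b), and let $m\to\infty$.
\end{proof}

\subsection{Step 2: the largest fragment under the vertex rules}

The \emph{current degree} $k_v(t)$ is the number of children still attached to $v$ at time $t$. Let $\omega_t$ be the cyclic word $(k_{v_0}(t),\ldots,k_{v_{\zeta-1}}(t))$. By the cyclic lemma, it decomposes into intervals that are degree sequences of trees. These trees are not the actual fragments, but they have the right law. The counting argument is of the kind used by Pitman \cite{Pit}.

\begin{lm}\label{forest}
Fix any of the three rules and a time $t$. Given $\zeta$ and $\Delta$, the unordered collection of fragments at time $t$, viewed as planar trees, has the same law as the collection of trees coded by $\omega_t$.
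\end{lm}
\begin{proof}
Label the vertices uniformly at random. Condition on $\zeta$, on the degree of each label, and on the positions of its deleted child edges. All compatible labelled trees are equally likely. By the cyclic lemma, depth-first order puts them in bijection with the $(\zeta-1)!$ cyclic orders of the labels. So the cyclic order is uniform.

Let $j$ be the number of fragments, and fix an unordered forest of labelled planar trees with the given current degrees. It is coded by exactly $(j-1)!$ cyclic orders of the labels. It also arises by deletion from exactly $(j-1)!$ compatible trees. To see this, contract each component to one vertex whose child positions are the deleted positions of that component, and apply the count of the first paragraph. Hence both forests are uniform.
\end{proof}

Let $\xi_i'$ be the current degree at time $t$ of a vertex of degree $\xi_i$, independently for all $i$, and put $S'_j=\sum_{i\le j}(\xi'_i-1)$. Lemma \ref{transfer} compares $\omega_t$ with $(\xi_i')$.

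\begin{lm}\label{largest}
For both vertex rules, all $t>0$ and all integers $2\le m\le n/4$,
$$\bP\big(\zeta\le2N,\ \max_v\#F_v(t)>m\big)\le C\,\frac Nm\,\exp\big(-m\varphi(t/b)/4\big).$$
\end{lm}
\begin{proof}
Put $\theta=t/b$. Under the rule HW, a vertex of degree $k\ge1$ keeps all its children with probability $e^{-(k-1)\theta}$, and otherwise loses them all. Therefore $\bE[e^{\theta(\xi'-1)}\mid\xi=k]=1+e^{-\theta}-e^{-k\theta}$, and this formula also holds for $k=0$. Hence
\begin{equation}\label{key}
\bE[e^{\theta(\xi'-1)}]=1-\varphi(\theta).
\end{equation}
Under the rule D, $\xi'$ is stochastically smaller, so \eqref{key} holds with $\le$.

In a tree with more than $m$ vertices, the first $m$ degrees satisfy $\sum(k_i-1)\ge0$. By Lemmas \ref{forest} and \ref{transfer}, it suffices to bound the probability that $S'_{i+m}-S'_i\ge0$ for some $i\le2N$. For such an $i$, let $q$ be the smallest multiple of $\lfloor m/2\rfloor$ with $q\ge i$. Then, for any $z$,
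$$\max_{i\le q}(S'_q-S'_i)\ge z\qquad\mbox{or}\qquad\sup_{j\ge m/2}(S'_{q+j}-S'_q)\ge-z.$$
By \eqref{key} and the maximal inequality for supermartingales, these events have probabilities at most $e^{-\theta z}$ and $e^{\theta z}(1-\varphi(\theta))^{m/2}$. Take $\theta z=m\varphi(\theta)/4$, and sum over the at most $CN/m$ values of $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step2}]
Fix $1<\gamma<\beta<\alpha$. By \eqref{std} and Potter's bounds, $N\varphi(t/b)\ge ct^\beta$ for $1\le t\le b$. Let $T$ be large, and apply Lemma \ref{largest} with $m=\lceil Nt^{-\gamma}\rceil$ at all times $t=2^jT\le b$, $j\ge0$. This is allowed because $Nb^{-\gamma}\to\infty$. On $\{\zeta\le2N\}$, outside an event of probability at most
$$C\sum_{j\ge0}(2^jT)^\gamma\exp\big(-c(2^jT)^{\beta-\gamma}\big),$$
all fragments at each of these times $t$ have size at most $2Nt^{-\gamma}$. The sum tends to 0 as $T\to\infty$.

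Let $t_*\in(b/2,b]$ be the last of these times. Fragments only shrink, so for all $v$,
$$J_v(t_*)-J_v(T)\le\frac1b\sum_{j\ge0}2^jT\cdot2N(2^jT)^{-\gamma}\le ChT^{1-\gamma}.$$
Since $J_v(T)\le2hT$, the error in \eqref{mart} is $o(h)$ up to time $t_*$. After time $t_*$, the fragment of $v$ is cut at most $\#F_v(t_*)\le CNb^{-\gamma}=o(h)$ times. Thus $\max_v\Theta_v(T)\le CT^{1-\gamma}+o(1)$.
\end{proof}

\subsection{Step 3: fragments and large degrees under the edge rule}

Now each edge has been deleted by time $t$ with probability $p(t)=1-e^{-t/h}$, and $t/(2h)\le p(t)\le t/h$ for $t\le h$. Let $M_t(F)$ be the largest current degree in a fragment $F$ at time $t$. Put
$$x(t)=bt^{-1/10},\qquad y(t)=bt^{-1/20},$$
and call a vertex \emph{big} at time $t$ if $k_v(t)>x(t)$. Let $E_t$ be the event that there are at most $3t^{1/2}$ big vertices at time $t$, and that every fragment $F$ at time $t$ has at most $\lceil Nt^{-1/2}\rceil$ vertices, contains at most one big vertex and satisfies
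\begin{equation}\label{size}
\big|\,p(t)\,\#F-M_t(F)\,\big|\le3y(t).
\end{equation}

\begin{lm}\label{edge}
For each $R$ there is $T_0$ such that, for $T_0\le t\le h$,
$$\bP(E_t^c,\ \zeta\le2N,\ \Delta\le Rb)\le Ct^{-1/10}.$$
\end{lm}
\begin{proof}
Write $p,x,y$ for $p(t),x(t),y(t)$, and let $m=\lceil Nt^{-1/2}\rceil$. Then $m\le n/4$ if $T_0$ is large, and $y\ge1$ by \eqref{std}. We have $\xi'\le\xi$ and $\bE[\xi']=1-p$. By \eqref{Q}, $NQ(x)\le Ct^{1/5}$, and hence $mQ(x)\le C$.

Since $\bP(\xi'>x)\le Q(x)$, the probability that two of $\xi_1',\ldots,\xi'_{\lfloor2N\rfloor}$ exceed $x$ within an interval of length $m$ is at most $2NmQ(x)^2\le Ct^{-1/10}$.

Next let $\chi_i=\xi_i'1_{\{\xi_i'\le x\}}$. Then
$$m\,|\bE[\chi_i]-(1-p)|\le mxQ(x)\le Cx,\qquad m\,{\rm Var}(\chi_i)\le mx^2Q(x)\le Cx^2.$$
By Bernstein's maximal inequality, the partial sums of $\chi_i-\bE[\chi_i]$ along $2m$ consecutive terms are all at most $y/4$ in absolute value, except with probability $2e^{-cy/x}=2\exp(-ct^{1/20})$. Every interval of length at most $m$ among the first $2N$ terms lies in one of at most $3t^{1/2}$ such stretches. For $T_0$ large, we have $Cx\le y/2$.

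By Lemma \ref{transfer}, the following therefore holds on $\{\zeta\le2N\}$, outside an event of probability $Ct^{-1/10}$. Every cyclic interval $I$ of $\omega_t$ of length at most $m$ contains at most one letter larger than $x$, and its letters $k_i$ satisfy
\begin{equation}\label{interval}
\Big|\sum_{i\in I}(k_i-1)+p\,\#I-\sum_{i\in I}k_i1_{\{k_i>x\}}\Big|\le y.
\end{equation}
In particular, at most $\lceil\zeta/m\rceil\le3t^{1/2}$ letters exceed $x$.

Suppose also that $\Delta\le Rb$. If $\#I=m$, then \eqref{interval} gives $\sum_I(k_i-1)\le-bt^{1/2}/2+Rb+y$, which is negative for $T_0$ large. So every tree coded by $\omega_t$ has at most $m$ vertices. For the interval $I$ of such a tree, $\sum_I(k_i-1)=-1$, and \eqref{interval} gives
$$\big|\,p\,\#I-\max_{i\in I}k_i\,\big|\le x+y+1\le3y.$$
We conclude by Lemma \ref{forest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step3}]
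By \eqref{lln} and Lemma \ref{maxdeg}, we may work on $\{\zeta\le2N,\ \Delta\le Rb\}$ for a fixed $R$. Constants may depend on $R$. By Lemma \ref{edge}, outside an event of probability $CT^{-1/10}$, the event $E_t$ holds at all times $t=2^jT\le h$, $j\ge0$. Note also that $J_v(T)\le2bT$.

(a) At such a time $t$, each fragment has size at most $CN/t$ by \eqref{size}. The fragments that contain a big vertex therefore have total size at most $CNt^{-1/2}$. So, outside a further event of probability $CT^{-1/2}$, the fragment of $u$ contains no big vertex at any of these times. Then \eqref{size} gives $\#F_u(t)\le8Nt^{-21/20}$. If $t_*\in(h/2,h]$ is the last of these times, we get
$$J_u(t_*)-J_u(T)\le CbT^{-1/20},\qquad\#F_u(t_*)\le Cbh^{-1/20}=o(b).$$
Together with \eqref{mart}, this proves (a).

(b) For every $v$ and each of these times, \eqref{size} gives $J_v(2t)-J_v(t)\le2(\Delta+3y(t))$. Summing, we obtain
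$$J_v(T_n)-J_v(T)\le C(\Delta\log T_n+bT^{-1/20}).$$
Since $\log T_n=\sqrt{\log n}$, part (b) follows from \eqref{mart}.

(c) Choose times $T_n=t_0<t_1<\cdots<t_q=h$ with $t_{j+1}/t_j\le1+1/\log n$ and $q=O(\log^2n)$. By Lemma \ref{edge}, w.h.p.\ all the events $E_{t_j}$ hold. In particular, all fragments at time $T_n$ have size $o(N)$.

Put $M_v(t)=M_t(F_v(t))$, which is non-increasing in $t$ and lies between $k_v(t)$ and $\Delta$. Put $y_0=y(T_n)$, and note that $y_0\log n=o(b)$. For $t_j\le t\le t_{j+1}$, \eqref{size} gives
$$\frac{M_v(t_{j+1})-3y_0}{p(t_{j+1})}\le\#F_v(t)\le\frac{M_v(t_j)+3y_0}{p(t_j)}.$$
Both $\sum_j(t_{j+1}-t_j)/(hp(t_j))$ and $\sum_j(t_{j+1}-t_j)/(hp(t_{j+1}))$ are asymptotic to $\log h$, even when restricted to $t_{j+1}\le h/\log n$. A single interval $[t_j,t_{j+1}]$ contributes $O(\Delta+y_0)$ to $J_v$. The number of cuts after time $h$ is at most $\#F_v(h)=O(\Delta+y_0)$. All these error terms are $o(\Gamma)$. Also $\max_vJ_v(h)=O_\bP(\Gamma)$, so the error in \eqref{mart} is $o_\bP(\Gamma)$. Hence, uniformly in $v$ and $s\ge T_n$,
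\begin{align}
D_v(\infty)-D_v(s)&\le M_v(s)\log h+o_\bP(\Gamma),\label{upper}\\
D_v(\infty)-D_v(T_n)&\ge k_v(h/\log n)\log h-o_\bP(\Gamma).\label{lower}
\end{align}
Given $\cG$, the variable $k_v-k_v(h/\log n)$ is binomial with mean at most $\Delta/\log n$. By Chernoff's bound, w.h.p.\ it is at most $6\Delta/\log n+\log^2n$ for all $v$. So, uniformly in $v$ and $s\le h/\log n$,
\begin{equation}\label{degs}
k_v\log h=k_v(s)\log h+o_\bP(\Gamma).
\end{equation}

In each fragment $F$ at time $T_n$, choose $v_F$ with the largest current degree. By \eqref{upper}, \eqref{lower} and \eqref{degs}, the path from $F$ to $[v_F]$ has length $k_{v_F}\log h+o_\bP(\Gamma)$. On $E_{T_n}$, every other $v\in F$ has $k_v(T_n)\le x(T_n)\le y_0$, so $k_v\log h=o_\bP(\Gamma)$ by \eqref{degs}. Finally, at the time $s$ when such a $v$ is separated from $v_F$, we have $M_v(s)\le y_0$. By \eqref{upper}, $[v]$ is within $o_\bP(\Gamma)$ of the path, and so is every node between $F$ and $[v]$.
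\end{proof}

\appendix

\section{Appendix: the invariance principle for all $\nu$ and $A$}\label{appA}

We prove Proposition \ref{ip} by adapting the bridge argument of Duquesne \cite{Duq} to blocks. For a walk $B$, put
$$H_j(B)=\#\Big\{0\le i<j\colon B_i=\min_{i\le l\le j}B_l\Big\},$$
so that $H_j(W)=|v_j|$. By \cite[Theorems 2.3.1 and 2.3.2, Corollary 2.5.1]{DLG}, the pair $(S_{\lfloor Ns\rfloor}/b,H_{\lfloor Ns\rfloor}(S)/h)$ converges in distribution to $(Z,H^Z)$, where $H^Z$ is the continuous height process of $Z$. This requires only \eqref{doa}.

Let $B$ be the walk with steps $k-1$ along the rotated word. By \eqref{dens}, for every $u<1$, the rescaled pair $(B,H(B))$ converges on $[0,u]$ to $(Z,H^Z)$ weighted by the density $g_{1-u}(-Z_u)/g_1(0)$. Since the blocks are exchangeable, the oscillation of the rescaled walk on $[u,1]$ is small in probability when $u$ is close to 1. So the rescaled walk converges on $[0,1]$ to the bridge of $Z$. The bridge attains its infimum at a unique time $\varrho$, which is uniformly distributed and is a continuity point \cite{Cha}. Hence the first time $\varrho_n$ at which $B$ is minimal satisfies $\varrho_n/\zeta\to\varrho$, jointly with the above.

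The root of $\cG$ sits at position $\varrho_n$ of the rotated word, so
$$W_j=B_{\varrho_n+j}-B_{\varrho_n},\qquad|v_j|=H_{\varrho_n+j}(B)\qquad\mbox{for }j<\zeta-\varrho_n.$$
Consider the event that the vertex chosen for the rotation is one of the last $\lfloor\eps n\rfloor$ vertices with degree in $A$. It is independent of $\cG$, and by \eqref{lln} it differs from $\{\varrho_n\le\eps\zeta\}$ by an event of vanishing probability. Conditioning on it shows that the left-hand side of \eqref{inv}, restricted to $[0,1-2\eps]$, converges to a law that depends only on $\alpha$ and $\eps$. For aperiodic $\nu$ and $A=\{0\}$, Kortchemski \cite{Kor} proved \eqref{inv}. So this law is that of $(X,H)$ restricted to $[0,1-2\eps]$.

It remains to treat indices $j\ge j_0:=\lfloor(1-2\eps)\zeta\rfloor$. First, $W_j+1$ is the amount by which $W$ drops between times $j$ and $\zeta$. Second, $|v_j|$ is at most $|v_{j_0}|$ plus the number of $i\in[j_0,j)$ with $W_i=\min_{[i,j]}W$. This number depends only on the steps between $j_0$ and $j$, and for the walk $S$ it equals $H_j(S)-\min_{[j_0,j]}H(S)$. Now $Z$ has no negative jumps, $H^Z$ is continuous, and $H$ is continuous with $H_1=0$. So Lemma \ref{transfer} shows that $\max_{j\ge j_0}(|W_j|/b+|v_j|/h)\to0$ in probability, as $n\to\infty$ and then $\eps\to0$. This proves \eqref{inv}.\qed

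\section{Appendix: other conventions for cut-trees}\label{appB}

The cut-trees in \cite{BM,Die,HW} have the same non-leaf nodes as ours, namely the fragments that get split. The only exception is one extra node due to the planting edge in \cite{BM}, which changes distances by at most 2 and which we ignore. So each version lies in a common tree with ours, at Hausdorff distance at most 1. Each carries the uniform measure on its leaves. A uniform leaf is obtained by drawing a vertex $v$ from a measure $\mu_n^f$ as in Section \ref{secstep1}, and proceeding as follows.
\begin{itemize}
\item In \cite{BM}, $f=1$. The leaf is attached to the fragment that is split when the edge below $v$ is deleted.
\item In \cite{Die}, $f(k)=k$. The leaf is attached to the fragment that is split when the bundle of $v$ is deleted.
\item In \cite{HW}, $\nu_1=0$, and their unmodified cut-tree is ours. Their modified cut-tree has $f(k)=k-1+2\cdot1_{\{k=0\}}$, and the leaf is either $[v]$ or is attached as in the previous item. They also add $k_v-2$ childless children to each branch point $v$, and consider Dieuleveut's cut-tree of the resulting tree $\widehat{\mathcal G}^{(n)}$. This is the rule HW with $f(k)=k-1+1_{\{k=0\}}$ and leaves attached as in the previous item.
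\end{itemize}
Take $v=u^f$, coupled with a uniform vertex $u$ as in \eqref{couple}. The relevant bundle survives until any fixed time $T$ w.h.p. Indeed, its rate is $1/h$ for the edge rule, and at most $k_v/b$ for the vertex rules, and $k_v/b\to0$ in probability because $U$ is almost surely not a jump time of $X$. By \eqref{couple}, the chosen leaf and $[u]$ therefore both lie above $F_u(T)$ w.h.p. Their rescaled distance is then at most $2\max_{v'}\Theta_{v'}(T)+2/\kappa$ for the vertex rules. For the edge rule we have $v=u$, and it is at most $\Theta_u(T)+2/\kappa$.

By Propositions \ref{step2} and \ref{step3}(a), the GHP distance between each version and ours, both rescaled by $\kappa$, tends to 0 in probability. Likewise, by \eqref{couple}, replacing $\mu_n$ by $\mu_n^f$, or $\cG$ by $\widehat{\mathcal G}^{(n)}$ with its uniform measure on edges, changes $\cG/h$ by $o_\bP(1)$ in GHP. Hence Theorems \ref{thm1}--\ref{thm3} hold for all these versions, and jointly for all versions of the same rule.

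\begin{thebibliography}{99}\small
\bibitem{ADH} R. Abraham, J.-F. Delmas and P. Hoscheit. A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18, no.\ 14, 2013.
\bibitem{ADG} L. Addario-Berry, D. Dieuleveut and C. Goldschmidt. Inverting the cut-tree transform. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 55:1349--1376, 2019.
\bibitem{AP} D. Aldous and J. Pitman. The standard additive coalescent. \emph{Ann. Probab.} 26:1703--1726, 1998.
\bibitem{Ber00} J. Bertoin. A fragmentation process connected to Brownian motion. \emph{Probab. Theory Related Fields} 117:289--301, 2000.
\bibitem{Ber12} J. Bertoin. Fires on trees. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 48:909--921, 2012.
\bibitem{BM} J. Bertoin and G. Miermont. The cut-tree of large Galton--Watson trees and the Brownian CRT. \emph{Ann. Appl. Probab.} 23:1469--1493, 2013.
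\bibitem{BH} G. Berzunza Ojeda and C. Holmgren. Invariance principle for fragmentation processes derived from conditioned stable Galton--Watson trees. arXiv:2010.07880.
\bibitem{BW} G. Berzunza Ojeda and A. Winter. Convergence of the pruning processes of stable Galton--Watson trees. arXiv:2304.10489.
\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BrW} N. Broutin and M. Wang. Cutting down $\mathbf p$-trees and inhomogeneous continuum random trees. \emph{Bernoulli} 23:2380--2433, 2017.
\bibitem{Cha} L. Chaumont. Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables. \emph{Bull. Sci. Math.} 121:377--403, 1997.
\bibitem{CK} N. Curien and I. Kortchemski. Random stable looptrees. \emph{Electron. J. Probab.} 19, no.\ 108, 2014.
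\bibitem{Die} D. Dieuleveut. The vertex-cut-tree of Galton--Watson trees converging to a stable tree. \emph{Ann. Appl. Probab.} 25:2215--2262, 2015.
\bibitem{Duq} T. Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31:996--1027, 2003.
\bibitem{DLG} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd edition. Wiley, 1971.
\bibitem{GPW} A. Greven, P. Pfaffelhuber and A. Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145:285--322, 2009.
\bibitem{HM} B. Haas and G. Miermont. Scaling limits of Markov branching trees with applications to Galton--Watson and random unordered trees. \emph{Ann. Probab.} 40:2589--2666, 2012.
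\bibitem{HW} H. He and M. Winkel. Gromov--Hausdorff--Prokhorov convergence of vertex cut-trees of $n$-leaf Galton--Watson trees. \emph{Bernoulli} 25:2301--2329, 2019. arXiv:1704.00044.
\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.
\bibitem{Jan} S. Janson. Random cutting and records in deterministic and random trees. \emph{Random Structures Algorithms} 29:139--179, 2006.
\bibitem{Kor} I. Kortchemski. Invariance principles for Galton--Watson trees conditioned on the number of leaves. \emph{Stochastic Process. Appl.} 122:3126--3172, 2012.
\bibitem{MM} A. Meir and J. W. Moon. Cutting down random trees. \emph{J. Austral. Math. Soc.} 11:313--324, 1970.
\bibitem{Mie} G. Miermont. Self-similar fragmentations derived from the stable tree II: splitting at nodes. \emph{Probab. Theory Related Fields} 131:341--375, 2005.
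\bibitem{Pit} J. Pitman. Coalescent random forests. \emph{J. Combin. Theory Ser. A} 85:165--193, 1999.
\bibitem{Riz} D. Rizzolo. Scaling limits of Markov branching trees and Galton--Watson trees conditioned on the number of vertices with out-degree in a given set. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 51:512--532, 2015.
\end{thebibliography}

\end{document}
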